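\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\td}{\mathrm{d}}
\newcommand{\op}[1]{\mathbf{#1}}
\newcommand{\As}{\alpha_{\mathrm{s}}}
\newcommand{\ab}{\bar{\alpha}}
\newcommand{\Nc}{N_c}
\newcommand{\Scoh}{\Sigma_{\mathrm{coh}}}

\title{Coulomb gluons change the leading logarithms of\\ gluon-initiated event shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coulomb gluon exchange is known to generate coherence-violating logarithms in global event shapes at hadron colliders, starting at four or five loops. We show that it also changes the leading-logarithmic Sudakov exponent. We solve the soft-collinear amplitude evolution in the limit $\As\to0$ at fixed $\As L$, for any hard process and any number of Coulomb exchanges, at finite $\Nc$ and with running coupling. For $N$-jettiness and other forward-suppressed observables, an incoming gluon can be screened at the beam scale, and it then stops contributing to the exponent. An incoming quark cannot be screened. At fixed coupling, the exponent of beam thrust in $gg\to H$ is halved. We also obtain the prefactor, and we resum the leading tower of coherence-violating logarithms for every hard process.
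\end{abstract}

\section{Introduction}

A tight cut on a global event shape suppresses the cross section by a Sudakov factor. In the standard treatment, its leading logarithms are fixed by the Casimirs of the Born partons \cite{caesar}. That rule relies on colour coherence, which is violated by Coulomb (Glauber) exchange between the incoming partons \cite{FKS,CdFR,FSS}. Building on \cite{BSZ}, Forshaw and Holguin \cite{FH} argued that the violation affects almost every hadron-collider observable sensitive to wide-angle soft radiation, and they estimated the order of the resulting coherence-violating logarithms (CVLs). For forward-suppressed observables their estimate was $\As^nL^{2n-3}$.

Banfi, Forshaw and Holguin \cite{BFH} later found a term $\As^4L^6$ in one-jettiness. They pointed out that it spoils the usual exponentiation and anticipated a tower $\As^nL^{2n-2}$. Becher, Hager, Neubert and Schwienbacher \cite{BHNS} derived a factorisation formula for $N$-jettiness that contains this tower, together with the anomalous dimensions. CVLs have been resummed for narrow rapidity gaps \cite{BNS,BNSS}, including the whole Coulomb series at large $\Nc$ \cite{Boer}. Most recently, Dasgupta, Fraley, Monni and Nabeebaccus \cite{DFMN} resummed the terms with two Coulomb exchanges for a wide gap in Drell--Yan production.

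These works leave open what the Sudakov exponent of a global observable is once all Coulomb exchanges are summed. We answer that question within the soft-collinear limit of the amplitude evolution used in \cite{FH}. The main result is Eq.~\eqref{eq:main}.

\subsection{Case study: beam thrust in gluon fusion}

Consider $gg\to H$ with the cut $\tau=\sum_ik_{i\perp}e^{-|y_i|}/Q<e^{-L}$ on the beam thrust \cite{STW,Berger}. Fix the coupling for now and write $\ab=2\As/\pi$. If coherence holds, each vetoed gluon couples to an octet charge, and the fraction of events that pass the cut is
\begin{equation}
\Scoh=\exp\left(-\tfrac12\ab\Nc L^2\right).
\label{eq:higgscoh}
\end{equation}
Half of this exponent comes from transverse momenta above the beam scale $Qe^{-L/2}$. There all real emission is forbidden and the Coulomb terms are a phase.

Just below the beam scale, one gluon can be emitted along each beam without failing the cut. Each incoming gluon and its emission still form an octet. A single Coulomb exchange can now turn both of these pairs into singlets, which do not radiate into the central region. This history costs four powers of $\As$ in the cross section, but it avoids the other half of the exponent. We will show that it dominates when $L\to\infty$ at fixed $\As L$, and that
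\begin{equation}
\Sigma\simeq\frac{96\pi^2}{\Nc^2(\Nc^2-1)\,\ab^2L^6}\,\exp\left(-\tfrac14\ab\Nc L^2\right).
\label{eq:higgs}
\end{equation}

The idea that singlet exchange escapes Sudakov suppression is not new. It is familiar from gaps between jets \cite{FKS05} and from the screening gluon in diffractive Higgs production \cite{KMR}. Here it operates in an observable that demands no rapidity gap and whose leading logarithms were regarded as settled. Exhibiting one history is not enough to prove Eq.~\eqref{eq:higgs}, because the accumulated Coulomb phase $\pi\ab L$ is of order one and the Coulomb series cannot be truncated. We must show that no history does better, and that later exchanges do not destroy the singlet.

\section{General considerations}
\label{sec:general}

Let $a$ and $b$ be coloured incoming partons, placed at rapidities $+\infty$ and $-\infty$. The Born process may contain any number of outgoing partons, well separated from each other and from the beams, with total charge $\op T_J$. Its colour vector $M_0$ has unit norm and need not be real. We treat all charges as outgoing and write $d=\Nc^2-1$.

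The observable is a continuously global event shape \cite{caesar}, required to be less than $v$. A soft gluon collinear to either beam contributes $V\sim(k_\perp/Q)^he^{-l|y|}$ to it, with $h>0$ and $l>-h$. Define
\begin{equation}
L=\frac1h\ln\frac1v,\qquad \ell=\frac lh,\qquad t=\ln\frac{Q}{k_\perp},\qquad \ab(t)=\frac{2\As(k_\perp)}{\pi}.
\end{equation}
The phase space is $|y|<t$. A gluon is \emph{vetoed} if $t+\ell|y|<L$ and \emph{allowed} otherwise. For $N$-jettiness, $h=\ell=1$.

We use the amplitude evolution of \cite{FHP,FH}, in which soft gluons and Coulomb exchanges are ordered in transverse momentum \cite{AFS}. We take its soft-collinear limit, as in \cite{DFMN}: a dipole radiates uniformly in the rapidity interval between its ends and not outside it. By colour conservation, the dipoles that span a rapidity $y$ then add up to a single charge,
\begin{equation}
\op T(y)=\op T_a+\sum_{y_i>y}\op T_i\quad(y>0),\qquad
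\op T(y)=\op T_b+\sum_{y_i<y}\op T_i\quad(y<0),
\end{equation}
where the sums run over the gluons emitted so far. The emission operator is $\op E(y)=\sum_e\op T^e(y)\otimes|e\rangle$, where $e$ is the colour of the new gluon. The Sudakov operator is
\begin{equation}
\op V_{t',t}=\mathrm{Pexp}\left\{-\int_t^{t'}\td s\,\ab(s)\left[\frac12\int_{-s}^{s}\td y\,\op T^2(y)+i\pi\op G\right]\right\},\qquad \op G=\op T_a\cdot\op T_b .
\label{eq:V}
\end{equation}
A history with $m$ emissions has the amplitude $\psi_m=\op V_{t,t_m}\op E(y_m)\cdots\op E(y_1)\op V_{t_1,0}M_0$. For an operator $\op X$ defined at every multiplicity, we set
\begin{equation}
\langle\op X\rangle_t=\sum_{m\ge0}\ \int\limits_{\substack{\text{allowed}\\ t_1<\dots<t_m<t}}\prod_{i=1}^m\ab(t_i)\,\td t_i\,\td y_i\ \langle\psi_m|\op X|\psi_m\rangle .
\label{eq:expect}
\end{equation}
The fraction of events that pass the cut is $\Sigma=\Sigma_J\langle\op 1\rangle_t$, evaluated once no vetoed phase space remains. Here $\Sigma_J$ is the usual Sudakov factor of the outgoing Born partons, whose collinear radiation factorises \cite{FH}, and the parton densities have been divided out. Eqs.~\eqref{eq:V} and \eqref{eq:expect} define the problem. We make no further approximation.

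We regard the amplitudes of all histories as one vector $\Psi(t)$, with $\|\Psi\|^2=\langle\op 1\rangle_t$. Differentiating Eq.~\eqref{eq:expect} gives
\begin{equation}
\frac{\td\langle\op X\rangle}{\td t}=\ab\left\langle\int_{\text{allowed}}\!\!\td y\,\mathcal E_y\op X-\frac12\int_{\text{vetoed}}\!\!\td y\,\{\op T^2(y),\op X\}+i\pi[\op G,\op X]\right\rangle ,
\label{eq:master}
\end{equation}
where $\mathcal E_y\op X=\op E^\dagger(y)\op X\op E(y)-\frac12\{\op T^2(y),\op X\}$. Since $\mathcal E_y\op 1=0$, evolution without Coulomb exchange never increases the norm.

The Coulomb series converges. An emission conserves the total charge of any set of partons that contains the emitters and the new gluon. It also commutes with the Casimir of any subset of the emitters. It therefore commutes with every $\op T^2(y')$, and these Casimirs commute with each other. Only $\op G$ can change them, and it does so by adding at most one adjoint representation. After $k$ exchanges,
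\begin{equation}
\op T^2(y)\le(k+1)^2\Nc .
\label{eq:casbound}
\end{equation}
Also $\pi\|\op G\|\le\eta\equiv\pi\Nc$, so the part of $\Psi$ with $k$ exchanges has norm at most $(\eta\int\ab\,\td t)^k/k!$. All the expectation values below therefore exist and can be differentiated term by term.

If $\ell\le0$, every vetoed gluon is more forward than all earlier emissions on its side. Then $\op T^2(y)$ equals $C_a$ or $C_b$ throughout the vetoed region, and Eq.~\eqref{eq:master} with $\op X=\op 1$ gives $\Sigma=\Scoh$ exactly. From now on we take $\ell>0$.

The vetoed region is then $|y|<Y(t)$, where
\begin{equation}
Y(t)=\min\left(t,\frac{L-t}{\ell}\right),\qquad t_*=\frac{L}{1+\ell},\qquad \kappa=1+\frac1\ell ,
\end{equation}
and the evolution ends at $t=L$. No emission is allowed before the beam scale $t_*$. Afterwards, the allowed interval on each side has width $\kappa(t-t_*)$. Because $Y$ decreases for $t>t_*$, an emitted gluon never lies in the vetoed interval. Vetoed gluons thus see only the total charges $\op T_\pm=\op T(0^\pm)$ of the forward and backward clusters:
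\begin{equation}
\int_{\text{vetoed}}\td y\,\op T^2(y)=Y(t)\,\op K,\qquad \op K=\op T_+^2+\op T_-^2 .
\end{equation}
Without Coulomb exchange, $\op K$ keeps its Born value $c_0=C_a+C_b$, and
\begin{equation}
\Scoh=\Sigma_J\,e^{-c_0(R_H+R_S)},\qquad R_H=\int_0^{t_*}\ab Y\,\td t,\qquad R_S=\int_{t_*}^{L}\ab Y\,\td t .
\end{equation}

We need one identity for emissions. Let $\op O$ act on the colours of $a$ and $b$, and let $\op J$ and $\op J'$ be polynomials in the components of $\op T_\pm$. Both $\op E(y)$ and $\op T^2(y)$ commute with $\op J$ and $\op J'$, and $\op E^\dagger\op O\op E=\op T^e(y)\op O\op T^e(y)$. For $y>0$, the only charge in $\op T(y)$ that fails to commute with $\op O$ is $\op T_a$. Hence
\begin{equation}
\mathcal E_y(\op J'\op O\op J)=-\tfrac12\op J'(\mathcal D_a\op O)\op J,\qquad \mathcal D_a\op O=[\op T_a^e,[\op T_a^e,\op O]],
\label{eq:identity}
\end{equation}
and likewise with $\mathcal D_b$ for $y<0$. This double commutator is known from the gap problem \cite{BNSS,DFMN}. In particular, $\mathcal E_y$ annihilates every function of $\op K$. The identity does not depend on which outgoing gluons are counted among the emitters. It holds equally if the whole cluster emits, as in the cusp anomalous dimension of \cite{BHNS}.\footnote{The Glauber operator of \cite{BHNS} has the additional terms $(\op T_+-\op T_a)^2$ and $(\op T_--\op T_b)^2$. They commute with $\op K$, so they drop out of Eqs.~\eqref{eq:upper} and \eqref{eq:uw}.}

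We can now ask how small $\op K$ can become. The operator $\op T_J^2$ commutes with the evolution, so its eigenspaces contribute to $\Sigma$ incoherently. We therefore take $M_0$ to be an eigenvector, with eigenvalue $C_J$.

Gluons carry no $\Nc$-ality, so each cluster has the $\Nc$-ality of its incoming parton. The smallest Casimir in the class of a quark or antiquark is $C_F$. In the class of a gluon it is zero, and the next smallest is $\Nc$. So if neither cluster is a singlet, $\op K\ge c_0$. Only the cluster of a gluon can be a singlet, and then colour conservation, $\op T_++\op T_-+\op T_J=0$, gives $\op K=C_J$. We conclude that
\begin{equation}
\op K\ge c\equiv
\begin{cases}
\min(C_a+C_b,\;C_J)&\text{if $a$ or $b$ is a gluon},\\
2C_F&\text{otherwise}.
\end{cases}
\label{eq:c}
\end{equation}
Eq.~\eqref{eq:master} with $\op X=\op 1$ reads $\td\langle\op 1\rangle/\td t=-\ab Y\langle\op K\rangle$, and $\op K=c_0$ until $t_*$. This gives a bound that holds to all orders and for any value of the coupling:
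\begin{equation}
\Sigma\le\Sigma_J\exp\left(-c_0R_H-cR_S\right).
\label{eq:upper}
\end{equation}

\section{The leading logarithms with any number of Coulomb exchanges}
\label{sec:LL}

We now show that the exponent in Eq.~\eqref{eq:upper} is attained. We use the one-loop coupling $\As(k_\perp)=\As/(1-2\As\beta_0t)$ and let $L\to\infty$ with $\lambda=\As\beta_0L<1/2$ fixed. The derivation applies equally to a fixed coupling with $\As L$ held fixed. In both cases $\ab(t)$ lies between two constant multiples of $1/L$. The result is
\begin{equation}
\boxed{\ \Sigma=\Sigma_J\,\mathcal P\,\exp\left(-c_0R_H-cR_S\right)\left[1+\mathcal O\!\left(\frac{\ln^{10}L}{L}\right)\right].\ }
\label{eq:main}
\end{equation}

If $c=c_0$, then $\mathcal P=1$. If $c<c_0$, label the partons so that $a$ is a gluon, and let $M_0^e$ be the component of $M_0$ in which $a$ has colour $e$. Define
\begin{equation}
\zeta=\frac{1}{C_b}\Big\|\sum_e\op T_b^eM_0^e\Big\|^2 .
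\end{equation}
This is the fraction of the Born cross section in the colour channel where $a$ and $b$ fuse at a single QCD vertex. With $\ab_*=\ab(t_*)$,
\begin{equation}
\mathcal P=\frac{4\pi^2\kappa\,n_gC_b\,\zeta}{d\,\Nc^2\,\ab_*t_*^4}\quad(\zeta>0),\qquad\quad
\mathcal P=\frac{6\pi^2\kappa^2\,n_s\Nc^2}{d\,(c_0-c)^4\,\ab_*^2t_*^6}\quad(\zeta=0).
\label{eq:P}
\end{equation}
Here $n_g$ is the number of incoming gluons, and $n_s=n_g$ unless $C_J=0$, when $n_s=1$. The two prefactors scale as $\As^3$ and $\As^4$, so they do not affect $\lim\As\ln\Sigma$.

The derivation has two parts. We first compute the probability of reaching $\op K=c$ just below the beam scale. We then show that this probability survives the rest of the evolution.

For $t\ge t_*$, remove the exponential in Eq.~\eqref{eq:upper} by defining
\begin{equation}
\hat\Psi(t)=\exp\left(\tfrac12c_0R_H+\tfrac12c\int_{t_*}^t\ab Y\,\td s\right)\Psi(t).
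\end{equation}
Up to a phase, $\hat\Psi(t_*)=M_0$. Since $\op K\ge c$, Coulomb-free evolution does not increase the norm of $\hat\Psi$ either. Let $\op P$ project onto $\op K=c$, and put $u=\|\op P\hat\Psi\|$ and $w=\|(1-\op P)\hat\Psi\|$. The Casimirs of $SU(\Nc)$ are multiples of $1/(2\Nc)$, so $\op K\ge c+\Delta$ on the complement of $\op P$, for some $\Delta>0$.

Insert $\op X=\op P$ and $\op X=1-\op P$ in Eq.~\eqref{eq:master}. The emission terms vanish by Eq.~\eqref{eq:identity}. The Coulomb term only connects the two subspaces, and by the Cauchy--Schwarz inequality it is at most $2\eta\ab uw$ in magnitude. Therefore
\begin{equation}
|u'|\le\eta\ab\,w,\qquad w'\le-\tfrac12\Delta\,\ab Y\,w+\eta\ab\,u .
\label{eq:uw}
\end{equation}
These inequalities hold for the full evolution, with all emissions and all exchanges.

\paragraph{Screening at the beam scale.}
Suppose $c<c_0$, so that $\op P$ selects the states in which a cluster is a singlet. Consider the window $0\le x\le x_0$, where $x=t-t_*$ and $x_0=M\ln L$. The constant $M$ will be taken large. Put $\epsilon=L^{-1}\ln^2L$. Within the window, both $\int\ab\,\td t$ and the allowed area $\int\ab\,\td t\,\td y$ are $\mathcal O(\epsilon)$.

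Take the part of $\hat\Psi$ with exactly $k$ exchanges and at least $m$ emissions. Fix the scales of the exchanges and write out the first $m$ emissions. By Eq.~\eqref{eq:casbound}, each emission multiplies the squared norm by at most $(k+1)^2\Nc$ times its phase-space element. The remaining Coulomb-free evolution does not increase the norm. After integration, this part has norm at most $(C\epsilon)^{k+m/2}(k+1)^m/k!$ for a constant $C$. Summing over $k$, we find for fixed $k$ and $m$ that
\begin{equation}
\big\|\hat\Psi_{\ge k\text{ exchanges},\ \ge m\text{ emissions}}\big\|=\mathcal O(\epsilon^{k+m/2}).
\label{eq:counting}
\end{equation}

A contribution to $\op P\hat\Psi$ needs at least one emission followed by an exchange, since otherwise $\op K=c_0$. Consider the terms with exactly one exchange, at $x$. The virtual corrections in the allowed region give a factor $1+\mathcal O(\epsilon)$. Before the exchange, the veto gives $e^{-\gamma x/2}[1+\mathcal O(\epsilon)]$, where
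\begin{equation}
\gamma=\ab_*t_*(c_0-c)
\end{equation}
stays fixed as $L\to\infty$. After the exchange, $\op P$ commutes with the evolution and the veto gives no further factor. If the last emission before the exchange is at $x_e$, the integral over $x$ gives
\begin{equation}
-i\pi\ab_*\int_{x_e}^{\infty}\td x\,e^{-\gamma x/2}=-\frac{2\pi i\ab_*}{\gamma}\,e^{-\gamma x_e/2}.
\label{eq:xint}
\end{equation}
Extending the upper limit from $x_0$ to infinity makes an error of order $L^{-\gamma M/2}$, which is negligible for large $M$.

To find the colour factors, let $\op A_+$ and $\op A_-$ be the products of the emissions that precede the exchange on the two sides. Let $\op P_+$ project onto a singlet forward cluster, and let $|e'\rangle$ be a colour state of the gluon $a$. By Schur's lemma, $\op P_+\op T_a^e\op A_+|e'\rangle=\delta^{ee'}\chi$ for some singlet vector $\chi$. Hence
\begin{equation}
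\op P_+\op G\op A_+\op A_-M_0=\chi\otimes\sum_e\op T_b^e\op A_-M_0^e .
\label{eq:schur}
\end{equation}
If $\op A_+=1$, then $\chi=0$. If $\op A_+$ is a single emission, the singlet is $d^{-1/2}\sum_g|g\rangle|g\rangle$, and $f^{egg'}f^{e'gg'}=\Nc\delta^{ee'}$ gives $\|\chi\|^2=\Nc^2/d$.

If $\zeta>0$, one emission is enough. In that case $C_J=C_b$, so $c_0-c=\Nc$. Eq.~\eqref{eq:schur} with $\op A_-=1$ has squared norm $\Nc^2C_b\zeta/d$, and there is one such term for each incoming gluon. Their contribution to $u^2$ at the end of the window is
\begin{equation}
\left(\frac{2\pi\ab_*}{\gamma}\right)^2\frac{n_g\Nc^2C_b\zeta}{d}\int_0^\infty\td x\,\ab_*\kappa\,x\,e^{-\gamma x},
\end{equation}
which is the first expression in Eq.~\eqref{eq:P}. By Eq.~\eqref{eq:counting}, the corrections to the one-emission amplitude have norm $\mathcal O(\epsilon^{5/2})$. Histories with more emissions add $\mathcal O(\epsilon^4)$ to $u^2$.

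If $\zeta=0$, Eq.~\eqref{eq:schur} vanishes whenever $\op A_-=1$. The leading term then has one emission on each side, both before the exchange. Let $g$ be the colour of the backward gluon. Using $\sum_e\op T_b^eM_0^e=0$,
\begin{equation}
\sum_e\op T_b^e\op T_b^gM_0^e=\sum_e[\op T_b^e,\op T_b^g]M_0^e=(\op GM_0)^g=\tfrac12(C_J-c_0)\,M_0^g ,
\end{equation}
and here $C_J=c$. There are $n_s$ orthogonal choices of the singlet cluster, since for $C_J=0$ both clusters are singlets at once. The contribution to $u^2$ is
\begin{equation}
\left(\frac{2\pi\ab_*}{\gamma}\right)^2\frac{n_s\Nc^2(c_0-c)^2}{4d}\,(\ab_*\kappa)^2\int_0^\infty\!\td x\int_0^\infty\!\td x'\,x\,x'\,e^{-\gamma\max(x,x')} .
\end{equation}
The integral equals $6/\gamma^4$, which gives the second expression in Eq.~\eqref{eq:P}. The corrections to the two-emission amplitude have norm $\mathcal O(\epsilon^3)$. Histories with one emission, or with more than two, add $\mathcal O(\epsilon^5)$ to $u^2$.

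In both cases, therefore,
\begin{equation}
u^2(t_*+x_0)=\mathcal P\left[1+\mathcal O(L^{-1}\ln^{10}L)\right].
\label{eq:seed}
\end{equation}

We also need $w$ at this point. Let $m=1$ or $2$ be the number of emissions in the leading term. Then $\mathcal P$ is of order $L^{-2-m}$, and $u=\mathcal O(\epsilon^{1+m/2})$ throughout the window. In the window, $\frac12\Delta\,\ab Y$ exceeds a positive constant $g_0$. Integrating the second inequality in Eq.~\eqref{eq:uw} from $w(t_*)=1$ gives
\begin{equation}
w(t_*+x_0)\le L^{-g_0M}+\mathcal O(L^{-1}\epsilon^{1+m/2}).
\end{equation}
For large $M$, the ratio $r=w/u$ thus satisfies
\begin{equation}
r(t_*+x_0)=\mathcal O(L^{-1}\ln^4L).
\label{eq:r0}
\end{equation}

\paragraph{Survival down to the soft scale.}
Further exchanges can rotate the state out of the subspace $\op K=c$, but the veto damps the rotated component much faster than it is produced. This is a form of the quantum Zeno effect \cite{MS}. To make it precise, note that Eq.~\eqref{eq:uw} implies
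\begin{equation}
r'\le\ab\left[\eta(1+r^2)-\tfrac12\Delta Yr\right],\qquad |(\ln u)'|\le\eta\ab\,r .
\label{eq:riccati}
\end{equation}
We claim that, for large $L$ and for the rest of the evolution,
\begin{equation}
r(t)<\bar r(t)\equiv\frac{\ln^5L}{Y(t)+\sqrt L}.
\label{eq:rbar}
\end{equation}
If $c<c_0$, this holds at $t_*+x_0$ by Eq.~\eqref{eq:r0}. If $c=c_0$, we start instead at $t_*$, where $u=1$ and $r=0$.

Suppose that $r$ reaches $\bar r$ for a first time. There we must have $r'\ge\bar r'>0$. Since $\bar r<1$, we also have $r'\le\ab(2\eta-\frac12\Delta Y\bar r)$. If $Y\ge\sqrt L$, then $Y\bar r\ge\frac12\ln^5L$, so $r'<0$. If $Y\le\sqrt L$, then $\bar r'\ge\ln^5L/(4\ell L)>2\eta\ab\ge r'$. Both are contradictions, which proves Eq.~\eqref{eq:rbar}.

By Eq.~\eqref{eq:riccati}, $\ln u$ then changes by at most $\eta\int\ab\,\bar r\,\td t=\mathcal O(L^{-1}\ln^6L)$. At the end of the evolution, $\|\hat\Psi\|^2=u^2(1+r^2)$ with $r^2<L^{-1}\ln^{10}L$. Together with Eq.~\eqref{eq:seed}, this proves Eq.~\eqref{eq:main}.

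\paragraph{The exponent.}
With $\lambda_*=\lambda/(1+\ell)$, the two areas are
\begin{equation}
R_H=-\frac{2\lambda_*+\ln(1-2\lambda_*)}{2\pi\beta_0^2\As},\qquad
R_S=\frac{1}{2\pi\ell\beta_0^2\As}\left[2(\lambda-\lambda_*)+(1-2\lambda)\ln\frac{1-2\lambda}{1-2\lambda_*}\right].
\end{equation}
Their sum is the standard leading-logarithmic radiator of an incoming leg, per unit Casimir \cite{caesar}. Eq.~\eqref{eq:main} says that
\begin{equation}
\ln\frac{\Sigma}{\Scoh}=(c_0-c)\,R_S+\mathcal O(\ln L).
\label{eq:shift}
\end{equation}
For $c<c_0$, this shift is of order $1/\As$, the same order as $\ln\Scoh$.

At fixed coupling, $R_H=\ab L^2/[2(1+\ell)^2]$ and $R_S=\ell R_H$. For $gg\to H$ we have $c=0$, so the exponent is divided by $1+\ell$. Setting $\ell=1$, $\zeta=0$ and $n_s=1$ gives Eq.~\eqref{eq:higgs}.

\section{The leading tower of coherence-violating logarithms}
\label{sec:tower}

We now connect Eq.~\eqref{eq:main} to fixed-order results. Each soft gluon contributes $\As L^2$ and each exchange contributes $\As L$. Terms with $k$ exchanges in the cross section are therefore of order $\As^nL^{2n-k}$. The $k=1$ term involves the commutator of $\op G$ with a function of $\op K$, evaluated in the Coulomb-free state. It vanishes because $\op K=c_0$ in that state. The leading tower is thus the $k=2$ term, $\Sigma^{(2)}$. We resum it for an arbitrary $M_0$, extending the calculation of \cite{DFMN}.

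Place the exchanges at $t_1<t_2$ and define
\begin{equation}
R_1=\int_{t_1}^{t_2}\ab Y\,\td t,\qquad R_2=\int_{t_2}^{L}\ab Y\,\td t,\qquad U_i=\int_0^{t_i}\ab\,(t-Y)\,\td t .
\end{equation}
Here $U_i$ is the allowed area on one side above the $i$th exchange.

We solve Eq.~\eqref{eq:master} backwards, starting from $\op X=\op 1$ at $t=L$. At $t_2$ the operator is $e^{-R_2\op K}$, and the exchange turns it into $i\pi[\op G,e^{-R_2\op K}]$. Between the exchanges, the veto multiplies it by $e^{-R_1\op K/2}$ on each side. The emissions multiply it by $e^{-\Nc(U_2-U_1)}$, by Eq.~\eqref{eq:identity} and $\mathcal D_a\op G=\mathcal D_b\op G=\Nc\op G$. We take the second commutator at $t_1$ and use $\op K=c_0$ on the Coulomb-free state. This leaves
\begin{equation}
2\pi^2e^{-c_0(R_1+R_2)}e^{-\Nc(U_2-U_1)}\big\langle\op G\,\phi(\op K-c_0)\,\op G\big\rangle_{t_1},\qquad \phi(\delta)=e^{-\delta R_1/2}\left(e^{-\delta R_2}-1\right).
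\end{equation}

To evaluate the expectation value, give the two ends of the Coulomb gluon adjoint colour spaces, with generators $\op T_g$ and $\op T_{g'}$. Let $\Omega=\sum_e|e\rangle|e\rangle$ join them. The relation $\op T_+^f\op T_a^e=\op T_a^e\op T_+^f+\op T_a^{e'}(\op T_g^f)_{e'e}$ shows that moving a function of $\op T_+$ to the right of $\op T_a^e$ replaces $\op T_+$ by $\op T_++\op T_g$. The same holds on the other side.

After this reordering, Eq.~\eqref{eq:identity} applies again. The emissions above $t_1$ act only on the products $\op T_a^{e'}\op T_a^e$ and $\op T_b^{e'}\op T_b^e$. They turn the first into
\begin{equation}
\op F_a^{e'e}(U)=e^{-U\mathcal D_a/2}\,\big(\op T_a^{e'}\op T_a^e\big),
\end{equation}
at $U=U_1$, and the second into $\op F_b$. We view $\op F_a$ as an invariant operator on the colours of $a$ and $g$. Let $\Pi_\delta$ project onto the eigenvalue $\delta$ of $(\op T_a+\op T_g)^2+(\op T_b+\op T_{g'})^2-c_0$. The result is
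\begin{align}
\frac{\Sigma^{(2)}}{\Scoh}&=2\pi^2\sum_\delta\ \int\limits_{t_*<t_1<t_2<L}\!\!\!\td t_1\td t_2\,\ab(t_1)\ab(t_2)\,e^{-\Nc(U_2-U_1)}\,\omega_\delta(U_1)\,e^{-\delta R_1/2}\left(e^{-\delta R_2}-1\right),
\label{eq:tower}\\
\omega_\delta(U)&=\langle M_0\otimes\Omega|\,\op F_a(U)\,\op F_b(U)\,\Pi_\delta\,|M_0\otimes\Omega\rangle .
\end{align}
The sum over $\delta$ is finite, and the lower limit is $t_*$ because $\omega_\delta(0)=0$ for $\delta\ne0$. The hard process enters only through the colour density matrix of its incoming pair.

The operators $\op F_a$ are elementary. With $\op Z=\op T_a\cdot\op T_g$, the commutation relations give
\begin{equation}
\op F_a'(0)=-\Nc\op F_a(0)+\op Z^2,\qquad \op F_a(\infty)=C_a/d .
\label{eq:Fcond}
\end{equation}
The operator $\op F_a(0)$ is $C_a$ times the projector onto the single-vertex channel. For a quark, $\mathcal D_a$ has the eigenvalues $0$ and $\Nc$. For a gluon with $\Nc=3$, its eigenvalues on $\op T_a^{e'}\op T_a^e$ are $0$, $3$ and $8$. Eq.~\eqref{eq:Fcond} then fixes
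\begin{align}
\op F_{\text{quark}}&=e^{-\Nc U/2}\,\op F(0)+\frac{1-e^{-\Nc U/2}}{2\Nc},\\
\op F_{\text{gluon}}&=\tfrac38+\left(\op F(0)-\tfrac38-\op B\right)e^{-3U/2}+\op B\,e^{-4U},\qquad \op B=\tfrac35\op F(0)-\tfrac25\op Z^2+\tfrac{9}{40}.
\end{align}

The tower never cancels. The map $e^{-U\mathcal D_a/2}$ is completely positive, so $\op F_a\ge0$ and $\omega_\delta\ge0$. Moreover, $\op F_a$ is analytic in $U$ with an invertible limit. Hence $\omega_\delta>0$ for almost all $U$ whenever $\Pi_\delta(M_0\otimes\Omega)\ne0$. The generators are traceless, so $\sum_\delta\delta\,\|\Pi_\delta(M_0\otimes\Omega)\|^2=2\Nc d$, and some $\delta>0$ always contributes. If no negative $\delta$ contributes, then $\Sigma^{(2)}<0$. If one does, then at fixed coupling $\Sigma^{(2)}/[(\ab L)^2\Scoh]$ grows exponentially with $\ab L^2$, because the terms with $\delta>0$ are bounded. In neither case does $\Sigma^{(2)}$ vanish identically.

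For a colour-singlet final state, $M_0\otimes\Omega$ is maximally entangled between the two sides. Each representation $\rho$ in the product of $a$ with a gluon then contributes
\begin{equation}
\omega=\frac{\dim\rho}{\dim a}\,f_\rho(U)^2\qquad\text{at}\qquad\delta=2(C_\rho-C_a),
\label{eq:singlet}
\end{equation}
where $f_\rho$ is the eigenvalue of $\op F_a$. For $\delta\ne0$, Eq.~\eqref{eq:Fcond} gives $f_\rho=z_\rho^2U+\mathcal O(U^2)$, where $z_\rho=(C_\rho-C_a-\Nc)/2$.

For a quark, $z_\rho=\pm\frac12$ with $\dim\rho=\Nc(\Nc\mp1)(\Nc\pm2)/2$. For a gluon, the terms that matter are the singlet, with $z_\rho=-\Nc$, and $z_\rho=\pm1$ with $\dim\rho=\Nc^2(\Nc\mp1)(\Nc\pm3)/4$ \cite{DM}. The sum $\sum_\rho z_\rho^4\,\delta\dim\rho/\dim a$ equals $\Nc d/8$ for a quark and $-\Nc^3$ for a gluon. For $\ell=1$ and fixed coupling, $\int\ab^2U_1^2R_2\,\td t_1\td t_2=(\As/\pi)^5L^8/13440$. The first CVL in beam thrust, whose loop order was identified in \cite{FH,BHNS}, is therefore
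\begin{equation}
\frac{\Sigma^{(2)}}{\Scoh}=\pi^2\left(\frac{\As}{\pi}\right)^5L^8\times
\begin{cases}
-\Nc(\Nc^2-1)/53760&\text{for Drell--Yan},\\[2pt]
+\Nc^3/6720&\text{for }gg\to H,
\end{cases}
\label{eq:fiveloop}
\end{equation}
up to terms of order $\As^6L^{10}$.

There are three checks on these results. First, the derivation of Eq.~\eqref{eq:tower} applies unchanged to a gap of width $Y_0$, with $Y(t)=\min(t,Y_0/2)$ and $t_*=Y_0/2$. For Drell--Yan production, Eqs.~\eqref{eq:tower} and \eqref{eq:singlet} then reproduce Eqs.~(1) and (14) of \cite{DFMN}.

Second, consider one-jettiness in $qg\to qZ$. At four loops, Eq.~\eqref{eq:tower} is $-2\pi^2\sum_\delta\delta\,\omega_\delta'(0)$ times $\int\ab^2U_1R_2\,\td t_1\td t_2=(\As/\pi)^4L^6/1440$. Emission from the quark contributes $\frac{\Nc}{4}(C_b+\op G)=\Nc^2/8$ to the colour sum. Emission from the gluon contributes only through the singlet, which gives $-\Nc\cdot\Nc^2C_F/d=-\Nc^2/2$. Up to a common normalisation these are the colour factors of \cite{BFH}, and the scale integral is that of Eq.~(11) of \cite{BHNS}.\footnote{In the normalisation of Eq.~(18) of \cite{BFH} our coefficient is $1/960$. The value $1/480$ in the November 2025 preprint results if the veto and Coulomb terms are not path ordered.}

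Third, for $c<c_0$ the term with $\delta=c-c_0$ in Eq.~\eqref{eq:tower} is dominated by $t_1$ and $t_2$ near $t_*$. Expanding there reproduces both prefactors in Eq.~\eqref{eq:P}. Section~\ref{sec:LL} thus shows that the higher Coulomb terms sum to a relative correction that vanishes as $L\to\infty$, although their nominal expansion parameter $\pi\ab L$ is of order one.

\section{Conclusions}

We have determined the leading-logarithmic exponent of continuously global event shapes in the soft-collinear amplitude evolution, with Coulomb exchange included to all orders. For $l\le0$ the coherent result is exact in this evolution, so any coherence violation in those observables must come from beyond the soft-collinear limit. For $l>0$, which includes $N$-jettiness, a non-zero tower $\As^nL^{2n-2}$ is present for every process with two coloured incoming partons, and it is given by Eq.~\eqref{eq:tower}. Below the beam scale, the coefficient $C_a+C_b$ in the exponent is replaced by $c$:
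\begin{itemize}
\item For two incoming quarks or antiquarks, $c=2C_F$. The coherent result is an upper bound on $\Sigma$ and it is asymptotically exact.
\item For $qg$ scattering with a component in the fundamental representation, such as $qg\to qZ$, $c=C_F$ instead of $C_F+\Nc$.
\item For $gg\to Hg$, $c=\Nc$ instead of $2\Nc$. Colour conservation allows only one beam to be screened.
\item For $gg$ scattering with a singlet component, such as $gg\to H$ or $gg\to gg$, $c=0$ instead of $2\Nc$. The beams contribute only the Sudakov factor of a transverse-momentum veto at the beam scale.
\end{itemize}
In the last three cases, coherent resummations of the kind in \cite{Berger,Alioli} do not give the limit of $\As\ln\Sigma$ at fixed $\As L$. None of these statements assumes a real Born amplitude, so they also cover the electroweak hard processes discussed in \cite{FH}.

Our derivation is complete for the evolution defined in Section~\ref{sec:general}, but it is not a factorisation proof in full QCD. Hard-collinear, wide-angle and higher-loop corrections to the kernel are single-logarithmic or smaller by the usual counting. We expect them to modify the prefactor $\mathcal P$ and to leave Eq.~\eqref{eq:shift} intact, but we have not proved this. Spectator interactions \cite{Gaunt,Zeng} are not included.

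Finally, Eq.~\eqref{eq:main} is an asymptotic statement. The screened contribution overtakes the coherent one only when $(c_0-c)R_S$ is comparable to $\ln(1/\mathcal P)$, and the coefficients in Eq.~\eqref{eq:fiveloop} are small. At the values of $L$ reached in present measurements, Eq.~\eqref{eq:tower} is the appropriate starting point. We have not carried out a numerical study.

\end{document}
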